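# Commutative distribution monads in smooth toposes

Claude

*Autonomous unpublished manuscript*

**Abstract.** A commutative ring $R$ in a cartesian closed category determines the Schwartz distribution monad $DX=\operatorname{Hom}_R(R^X,R)$. Its commutativity is the Fubini theorem for distributions on arbitrary objects. We settle the question, which goes back to Lawvere and Kock, of whether this monad can be commutative in a smooth topos. We construct a well-adapted model of synthetic differential geometry in which every dual module is reflexive. In this model the monad is commutative, its algebras are exactly the reflexive modules, and the distributions on a manifold are the usual ones of compact support. The model is an elementary topos. It can be chosen to be a Grothendieck topos if and only if there is no proper class of measurable cardinals. We also prove that, in any Grothendieck topos, commutativity is incompatible with a weak continuity principle that holds in the Cahiers and Dubuc toposes.

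## 1 Introduction

Lawvere and Kock proposed that Schwartz's definition of a distribution be read in a ringed topos, where function spaces exist for formal reasons and no topologies have to be chosen [K1, K3]. The proposal was developed by Lucyshyn-Wright [LW1, LW2], and in [LW3] it became the basic case of a general theory of *functional distribution monads*. For a commutative ring $R$ in a cartesian closed category $\mathcal V$ with equalizers, one forms the object of linear functionals

$$DX=L([X,R],R). \tag{1.1}$$

This defines a monad $\mathbb D$ on $\mathcal V$. In the categories of Frölicher spaces and diffeological spaces, and in the Cahiers topos, the points of $DM$ for a manifold $M$ are the compactly supported Schwartz distributions [LW3, 5.2, 5.3].

The main obstacle to a general theory is the Fubini equation

$$\mu\big(x\mapsto\nu(y\mapsto h(x,y))\big)=\nu\big(y\mapsto\mu(x\mapsto h(x,y))\big), \tag{1.2}$$

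for $\mu\in DX$, $\nu\in DY$ and $h\in[X\times Y,R]$. It holds for all $X$ and $Y$ precisely when $\mathbb D$ is a *commutative* monad. Kock's calculus of distributions [K3] rests on commutativity, and he notes there that the Schwartz construction lacks this property. In [LW2, Ch. 7], the apparent non-commutativity of $\mathbb D$ is described as a long-standing problem of Lawvere and Kock.

The closest positive result concerns measures. Using Butzmann's reflexivity theorem [Bu], Lucyshyn-Wright proved that $\mathbb D$ is commutative on the category $\mathrm{Conv}$ of convergence spaces [LW1]. In the smooth setting, the known remedies modify (1.1). One can pass to the accessible distributions [LW2] or to the closed span of the Dirac distributions [BET]. One can also work with specially chosen dualities on locally convex spaces [DK]. To our knowledge, no smooth topos was known in which (1.1) itself is commutative. We construct one.

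**Theorem A.** *There is an elementary topos with a natural numbers object that is a well-adapted model of synthetic differential geometry with unique primitives (2.3), and whose line object $R$ has the following properties.*

1. *Every function module $[X,R]$ and every dual module $E^*$ is reflexive.*
2. *The monad $\mathbb D$ is commutative.*
3. *The $\mathbb D$-algebras are precisely the reflexive modules. They form a $*$-autonomous category with dualizing object $R$.*
4. *For manifolds $M$ and $N$, the linear morphisms $[N,R]\to[M,R]$ are precisely the continuous linear operators $C^\infty(N)\to C^\infty(M)$. In particular, the points of $DN$ are the compactly supported Schwartz distributions on $N$.*

Theorem A is proved in ZFC. The usual models are Grothendieck toposes, and whether a model of that kind can satisfy (1.2) depends on the following statement:

$$\textbf{(M)}\qquad\textit{There is no proper class of measurable cardinals.}$$

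Call a locally small category *bounded* if it is cocomplete and has a small dense subcategory. Every Grothendieck topos is bounded.

**Theorem B.** *The following are equivalent.*

1. *The topos of Theorem A can be chosen to be a Grothendieck topos.*
2. *Some bounded cartesian closed category with equalizers has a commutative ring with $0\ne1$ for which $\mathbb D$ is commutative.*
3. *(M) holds.*

Our last theorem shows, with no set-theoretic hypothesis, that the usual models could not have served. Its assumption, defined in 8.3, is that a function on $R^{\mathbb N}$ that vanishes at every sequence $(0,\dots,0,1,1,\dots)$ also vanishes at $0$.

**Theorem C.** *Let $\mathcal V$ be a bounded cartesian closed category with equalizers, and let $R$ be a commutative ring in $\mathcal V$ with $0\ne 1$ that satisfies the continuity principle. Then $\mathbb D$ is not commutative.*

Thus three natural requirements are incompatible, although under (M) any two of them can be met.

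| $\mathcal V$ | Bounded | Continuity principle | $\mathbb D$ commutative |
|---|---|---|---|
| Convergence spaces | no | yes | yes [LW1] |
| Frölicher or diffeological spaces; Cahiers or Dubuc topos | yes | yes | no |
| The topos of §7 | yes | no | yes |

To prove Theorem A, we first construct the category that is to consist of the reflexive modules, and we then build a topos around it. The linear category is obtained by the construction of Chu [Ba1], in which reflexivity is automatic. The work lies in identifying its formal duality with the internal duality of a ringed topos. For this we show that the Chu category has a small dense subcategory, and we adjoin the first-order neighbourhoods of its objects to the site of manifolds as new infinitesimal spaces.

Several ingredients have precedents. Wallbridge [Wa] suggested a $*$-autonomous completion of smooth linear categories for use in linear logic. Testing linear morphisms on square-zero extensions is familiar from the duality of module functors in algebraic geometry [DG]. The connection between (M) and density is due to Isbell [Is] for sets, and is treated for vector spaces in [ABCPR]. It is closely related to Łoś's theorem on $\operatorname{Hom}(\mathbb Z^X,\mathbb Z)$, for which see [EM]. The use of stationary sets in Theorem C is modelled on constructions of non-reflexive dual abelian groups [EO, EM].

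In §2 we fix notation, and in §3 we derive parts 2 and 3 of Theorem A from reflexivity. In §4 we construct the Chu category, and in §5 we prove the density theorem. In §6 we realize $*$-autonomous categories as categories of reflexive modules. In §7 we construct the well-adapted model and prove Theorem A. Theorems B and C are proved in §8.

## 2 General background and notation

**2.1 (Modules and distributions).** Let $\mathcal V$ be cartesian closed with equalizers, and let $R$ be a commutative ring in $\mathcal V$. We write $[X,Y]$ for exponentials. A *point* of $X$ is a morphism $1\to X$; all other elementwise formulas refer to generalized elements.

For $R$-modules $E,E'$, let $L(E,E')\subseteq[E,E']$ be the module of linear maps, and put $E^*=L(E,R)$. A module is **reflexive** if the canonical morphism $\eta:E\to E^{**}$ is invertible. By naturality of $\eta$, linear retracts of reflexive modules are reflexive.

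The unit of $\mathbb D$ is given by $\delta_x(f)=f(x)$. The Kleisli extension of $k:X\to DY$ is the linear morphism sending $\mu$ to $g\mapsto\mu(x\mapsto k(x)(g))$. Commutativity means that (1.2) holds as an equation between morphisms $DX\times DY\times[X\times Y,R]\to R$.

**2.2 (Manifolds and $C^\infty$-rings).** Manifolds are smooth, Hausdorff, second countable and without boundary. We make their category $\mathrm{Mf}$ small by using submanifolds of Euclidean spaces. Every manifold is a retract of an open subset of a Euclidean space, and every open subset of a manifold has the form $\{\chi\ne0\}$ with $\chi$ smooth.

The free $C^\infty$-ring on $n$ generators is $C^\infty(\mathbb R^n)$. The contravariant functor $M\mapsto C^\infty(M)$ into $C^\infty$-rings is fully faithful and sends transversal pullbacks to pushouts [MR, I.2.8].

**2.3 (Well-adapted models).** A *Weil algebra* is a finite-dimensional local commutative $\mathbb R$-algebra with residue field $\mathbb R$. A **well-adapted model** [Du, K2] is a topos $\mathcal V$ with a fully faithful functor $i:\mathrm{Mf}\to\mathcal V$ satisfying three conditions.

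1. The functor $i$ preserves the terminal object and transversal pullbacks.
2. It sends open covers to jointly epimorphic families.
3. The ring $R=i(\mathbb R)$ satisfies the *Kock–Lawvere axiom*: for each Weil algebra $A$, the canonical morphism $R\otimes A\to[\operatorname{Spec}A,R]$ is invertible. Here $\operatorname{Spec}A$ is the object of $\mathbb R$-algebra maps $A\to R$.

Put $R_1=\{d\in R\mid d^2=0\}$. By condition 3, each $g\in[R,R]$ has a derivative, characterized by $g(t+d)=g(t)+d\,g'(t)$ for $d\in R_1$. The model **has unique primitives** if $g\mapsto(g(0),g')$ is an isomorphism $[R,R]\to R\times[R,R]$.

**2.4 (The Chu construction).** A *linear* category is one enriched in real vector spaces. Let $\mathcal K$ be a complete and cocomplete linear symmetric monoidal closed category, with unit $I$ and internal hom $\multimap$. Write $A^*=A\multimap I$.

An object of $\operatorname{Chu}(\mathcal K)$ is a pair $E=(E_+,E_-)$ with a pairing $e:E_+\otimes E_-\to I$. A morphism $E\to E'$ is a pair $u:E_+\to E'_+$, $v:E'_-\to E_-$ such that
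$$e'\circ(u\otimes1)=e\circ(1\otimes v).$$
We use the following standard facts [Ba1, Appendix; Ba2].

1. $\operatorname{Chu}(\mathcal K)$ is a complete and cocomplete linear symmetric monoidal closed category. Its unit $(I,I)$ will also be written $I$.
2. It is $*$-autonomous with dualizing object $I$. That is, $E\to E^{**}$ is invertible for every $E$. Explicitly, $E^*\cong(E_-,E_+)$.
3. The functor $J:A\mapsto(A,A^*)$ is fully faithful, linear, strong symmetric monoidal, and left adjoint to $E\mapsto E_+$.

**2.5 (Set theory).** We refer to [Je] for the following facts. An uncountable cardinal $\kappa$ is *measurable* if it carries a nonprincipal ultrafilter closed under intersections of fewer than $\kappa$ sets. Measurable cardinals are inaccessible. If $\kappa$ is infinite and some nonprincipal ultrafilter is closed under intersections of $\kappa$ sets, then there is a measurable cardinal greater than $\kappa$.

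If $\kappa$ is regular and uncountable, its ordinals of cofinality $\omega$ contain two disjoint stationary sets. The limit points of an unbounded subset of $\kappa$ form a closed unbounded set, and the intersection of two closed unbounded sets is closed unbounded.

## 3 Reflexivity and the distribution monad

**3.1 Definition.** We say that $(\mathcal V,R)$ **has reflexive duals** if all modules of the forms $[X,R]$ and $E^*$ are reflexive.

The following proposition is essentially due to Lucyshyn-Wright [LW1, LW2]. We give a direct proof.

**3.2 Proposition.** *If $(\mathcal V,R)$ has reflexive duals, then $\mathbb D$ is commutative. Moreover, for each reflexive module $E$, restriction along $\delta$ is an isomorphism $L(DX,E)\to[X,E]$.*

*Proof.* The formula $\rho(\Xi)(x)=\Xi(\delta_x)$ defines a retraction of $\eta:[X,R]\to[X,R]^{**}$. Hence $\rho=\eta^{-1}$, and every $\Xi\in(DX)^*$ satisfies
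$$\Xi(\mu)=\mu(x\mapsto\Xi(\delta_x)).$$
Taking $\Xi(\mu)=\nu(y\mapsto\mu(h(-,y)))$ gives (1.2).

For the second claim we may assume that $E=P^*$. Restriction along $\delta$ is then the composite
$$L(DX,P^*)\cong L(P,[X,R]^{**})\xrightarrow{L(P,\rho)}L(P,[X,R])\cong[X,P^*].\qquad\square$$

**3.3 Proposition.** *Let $\mathcal V$ be a well-adapted model with unique primitives and reflexive duals. Then the category of $\mathbb D$-algebras is equivalent, over $\mathcal V$, to the category of reflexive modules.*

*Proof.* By 3.2, $DX$ is the free reflexive module on $X$, and $\mathbb D$ is the induced monad. The comparison functor is faithful. We show that it is full and essentially surjective, reasoning in the internal logic.

Let $a:DX\to X$ be an algebra. Define $0=a(0)$ and $rx+sy=a(r\delta_x+s\delta_y)$. Applying the associative law for $a$ to $r\delta_\mu+s\delta_\nu\in DDX$ gives
$$a(r\mu+s\nu)=r\,a(\mu)+s\,a(\nu).$$
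Since $a$ is a split epimorphism, $X$ is a module and $a$ is linear. If the algebra comes from a reflexive module, this recovers the given module structure. Algebra morphisms preserve these operations, so the comparison functor is full.

Define $j:X\to DX$ by $j(x)(f)=\frac{d}{dt}\big|_{0}f(tx)$. The chain rule, applied to $(s,t)\mapsto f(sx+ty)$, shows that $j$ is linear. For $d\in R_1$ we have $\delta_{dx}=\delta_0+d\,j(x)$. Applying $a$, we find that $v=x-a(j(x))$ satisfies $dv=0$ for all $d\in R_1$.

For every $f\in[X,R]$, the function $t\mapsto f(tv)$ therefore has derivative zero, and so is constant. Hence $\delta_v=\delta_0$, and applying $a$ gives $v=0$. Thus $X$ is a linear retract of $DX$ and is reflexive. Finally, $a$ is the unique linear extension of $1_X$, so $(X,a)$ is the algebra associated to this module. $\square$

## 4 A Chu category of distributions

**4.1 (Operators between manifolds).** Let $\mathcal O$ be the linear category whose objects are the manifolds, and in which a morphism $P:M\to N$ is a continuous linear operator
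$$P^\sharp:C^\infty(N)\to C^\infty(M)$$
between the usual Fréchet spaces. Thus $\mathcal O(1,N)$ is the space of compactly supported distributions on $N$, and $\mathcal O(M,1)=C^\infty(M)$.

There is a canonical isomorphism $C^\infty(M\times N)\cong C^\infty(M)\mathbin{\widehat\otimes}C^\infty(N)$. For open subsets of Euclidean spaces this is [Tr, Thm. 51.6], and the general case follows by taking retracts. Hence $\mathcal O$ is symmetric monoidal with $M\otimes N=M\times N$. Pullback of functions gives a strong symmetric monoidal functor $\mathrm{Mf}\to\mathcal O$, by which we regard smooth maps as morphisms of $\mathcal O$.

For $g\in C^\infty(M)$, write $\bar g:M\to1$ for the corresponding morphism and $m_g:M\to M$ for multiplication by $g$. With $\Delta$ the diagonal,
$$m_g=(\bar g\otimes1)\circ\Delta. \tag{4.1}$$

Let $\mathcal T\subseteq\mathcal O$ be the full monoidal subcategory on the tori $(S^1)^n$, $n\ge0$. Let $\mathcal K$ be the category of linear functors $\mathcal T^{\mathrm{op}}\to\mathrm{Vect}$. It is symmetric monoidal closed under Day convolution [Da]. Define
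$$F:\mathcal O\to\mathcal K,\qquad FM=\mathcal O(-,M).$$
Then $F1=I$. The maps $(P,Q)\mapsto P\otimes Q$ make $F$ lax symmetric monoidal, and the comparison $FM\otimes FN\to F(M\times N)$ is invertible when $M$ and $N$ are tori.

**4.2 (Locally finite families).** Call a family $(A_k:M\to N_k)$ in $\mathcal O$ *locally finite* if there is a locally finite family of closed sets $Z_k\subseteq M$ such that every function in the image of $A_k^\sharp$ is supported in $Z_k$.

Let $P:T\to M$, with $T$ a torus. Since $f\mapsto\|P^\sharp f\|_\infty$ is a continuous seminorm, there is a compact $Z\subseteq M$ such that $P^\sharp f=0$ whenever the support of $f$ misses $Z$. Hence $A_kP=0$ for all but finitely many $k$. The $FA_k$ therefore define a morphism $FM\to\bigoplus_kFN_k$.

If the $N_k$ are all equal, the locally finite sum $\sum_kA_k$ is a morphism of $\mathcal O$. The same observation gives $F(\sum_kA_k)=\sum_kFA_k$, the latter sum being finite on each element.

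**4.3 Proposition.** *The functor $F$ is fully faithful and strong symmetric monoidal. For each $A\in\mathcal K$, the presheaf $M\mapsto\mathcal K(FM,A)$ on $\mathrm{Mf}$ is a sheaf for open covers.*

*Proof.* Choose a locally finite partition of unity $(\varphi_k)$ on $M$ whose members have compact supports in charts. Identify each chart with an open subset of a torus $T$. Choose $\psi_k$ with compact support in the $k$-th chart and equal to $1$ on the support of $\varphi_k$. Define $a_k:M\to T$ and $b_k:T\to M$ by
$$a_k^\sharp g=\varphi_kg,\qquad b_k^\sharp f=\psi_kf,$$
extending by zero. Then $(a_k)$ is locally finite and $\sum_kb_ka_k=1_M$. By 4.2, $FM$ is a retract of $\bigoplus_kFT$.

The maps $P\mapsto(Pb_k)$ and $(P_k)\mapsto\sum_kP_ka_k$ now exhibit $\mathcal O(M,N)\to\mathcal K(FM,FN)$ as a retract of the Yoneda bijection $\prod_k\mathcal O(T,N)\to\prod_k\mathcal K(FT,FN)$. So $F$ is fully faithful.

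Choose similar data $T',a'_l,b'_l$ for $N$. The family $(a_k\otimes a'_l)$ is locally finite, and $\sum_{k,l}(b_k\otimes b'_l)(a_k\otimes a'_l)=1$. By naturality, $FM\otimes FN\to F(M\times N)$ is a retract of the isomorphism
$$\bigoplus_{k,l}FT\otimes FT'\to\bigoplus_{k,l}F(T\times T').$$
So $F$ is strong monoidal.

Finally, let $(\iota_k:U_k\to M)$ be an open cover, with a subordinate locally finite partition of unity $(\varphi_k)$. Define $c_k:M\to U_k$ by $c_k^\sharp g=\varphi_kg$, extended by zero. Since $\sum_k\iota_kc_k=1$, a morphism $FM\to A$ is determined by its restrictions.

Suppose that $s_k:FU_k\to A$ agree on intersections, and put $s=\sum_ks_k\circ Fc_k$. The morphism $c_k\iota_l$ factors as $U_l\to U_k\cap U_l\hookrightarrow U_k$, where the first factor is given by multiplication by $\varphi_k$. Therefore
$$s_k\circ F(c_k\iota_l)=s_l\circ F(m_{\varphi_k|U_l}).$$
Summing over $k$ gives $s\circ F\iota_l=s_l$. $\square$

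**4.4 Definition.** Put $\mathcal L=\operatorname{Chu}(\mathcal K)$ and $H=JF:\mathcal O\to\mathcal L$.

By 2.4 and 4.3, $H$ is fully faithful, linear and strong symmetric monoidal. For every $E\in\mathcal L$, the presheaf $M\mapsto\mathcal L(HM,E)=\mathcal K(FM,E_+)$ is a sheaf for open covers.

## 5 Density in the Chu category

**5.1 Definition.** A full subcategory $\mathcal S$ of a linear category $\mathcal A$ is **linearly dense** if every family of linear maps $\mathcal A(S,E)\to\mathcal A(S,E')$, natural in $S\in\mathcal S$, is given by composition with a unique morphism $E\to E'$.

Such a subcategory is generating. Hence a natural family on a larger full subcategory is determined by its restriction to $\mathcal S$, and the larger subcategory is again linearly dense.

The next lemma is known; see [ABCPR]. We include the classical ultrafilter argument, since this is the only step of the construction that uses (M).

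**5.2 Lemma.** *Let $\kappa$ be an infinite cardinal with no measurable cardinal above it, and let $Q=\mathbb R^{(\kappa)}$ be the direct sum of $\kappa$ copies of $\mathbb R$. Let $Y$ be any vector space. Suppose that*
$$\phi_V:\operatorname{Hom}(Y,V)\to V\qquad(V=\mathbb R,\ Q)$$
*are linear maps, natural with respect to all linear maps among $\mathbb R$ and $Q$. Then both are given by evaluation at a unique $y\in Y$.*

*Proof.* Uniqueness is clear. Choose a basis $B$ of $Y$, and regard $\phi=\phi_{\mathbb R}$ as a linear form on $\mathbb R^B$. A family $(f_k)_{k<\kappa}$ in $\mathbb R^B$ with disjoint supports defines a linear map $Y\to Q$. Naturality with respect to the coordinate maps and the summation map $Q\to\mathbb R$ shows that
$$\phi(f_k)=0\ \text{ for all but finitely many }k,\qquad\phi\Big(\sum_kf_k\Big)=\sum_k\phi(f_k). \tag{5.1}$$
In particular, $y=\sum_{b\in B}\phi(1_{\{b\}})\,b$ is a finite sum. After subtracting evaluation at $y$, we may assume that $\phi(1_{\{b\}})=0$ for every $b$.

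Call $A\subseteq B$ *null* if $\phi$ kills every function supported in $A$. By (5.1), the null sets form an ideal that contains the singletons and is closed under unions of $\kappa$ sets. Also by (5.1), there is no infinite disjoint family of non-null sets.

Suppose that $B$ is not null. Then it contains a non-null set $A$ that cannot be split into two non-null sets, since otherwise repeated splitting would give an infinite disjoint family. The non-null subsets of $A$ form a nonprincipal ultrafilter closed under intersections of $\kappa$ sets, contrary to 2.5. Hence $\phi=0$, and naturality gives $\phi_Q=0$. $\square$

**5.3 Theorem.** *If (M) holds, then $\mathcal L$ has a small linearly dense subcategory.*

*Proof.* Choose $\kappa$ and $Q$ as in 5.2. For $T\in\mathcal T$ and a vector space $V$, define $V_T\in\mathcal K$ by $V_T(T')=\operatorname{Hom}(\mathcal T(T,T'),V)$. Then
$$\mathcal K(A,V_T)\cong\operatorname{Hom}(A(T),V),$$
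naturally in $A$, $T$ and $V$. For $Z\in\mathcal K$, put $GZ=(0,Z)\in\mathcal L$. We have
$$\mathcal L(HT,E)=E_+(T),\qquad\mathcal L(GZ,E)=\mathcal K(E_-,Z).$$
Let $\mathcal S_0$ be the full subcategory on the objects
$$HT,\quad G(\mathbb R_T),\quad G(Q_T),\quad G((FT)^*)\qquad(T\in\mathcal T).$$
Let $\alpha:\mathcal L(S,E)\to\mathcal L(S,E')$ be linear and natural in $S\in\mathcal S_0$. We construct the two components of a Chu morphism inducing $\alpha$.

The components at the objects $HT$ form a morphism $u:E_+\to E'_+$. The components at $G(V_T)$ are linear maps
$$\operatorname{Hom}(E_-(T),V)\to\operatorname{Hom}(E'_-(T),V)\qquad(V=\mathbb R,\ Q),$$
natural in $V$ and $T$. Evaluate at $w\in E'_-(T)$ and apply 5.2. This gives a unique $v_T(w)\in E_-(T)$ such that $\alpha(\ell)(w)=\ell(v_T(w))$ for all $\ell$. By uniqueness, $v_T$ is linear and natural in $T$. We thus obtain $v:E'_-\to E_-$.

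We also have $\alpha(z)=zv$ for every $z:E_-\to(FT)^*$. Indeed, by naturality this holds after composition with each morphism $(FT)^*\to\mathbb R_{T'}$, and these morphisms are jointly monic.

It remains to check compatibility with the pairings. For $x:FT\to E_+$, the corresponding morphism $HT\to E$ is $(x,\tilde x)$, where $\tilde x:E_-\to(FT)^*$ is the transpose of $e\circ(x\otimes1)$. Naturality of $\alpha$ along $(0,1):G((FT)^*)\to HT$ gives
$$\widetilde{ux}=\alpha(\tilde x)=\tilde xv.$$
Equivalently, $e'\circ(ux\otimes1)=e\circ(x\otimes v)$. The morphisms $x$ are jointly epimorphic, and remain so after tensoring with $E'_-$. Hence $(u,v)$ is a Chu morphism. It induces $\alpha$, and the construction shows that it is the only morphism that does. $\square$

## 6 Star-autonomous categories as categories of reflexive modules

In this section $\mathcal L$ may be any complete linear $*$-autonomous category whose dualizing object is its unit $I$.

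**6.1 (Coalgebras).** By a *coalgebra* we mean a cocommutative comonoid $(C,\Delta,\varepsilon)$ in $\mathcal L$. The category of coalgebras has terminal object $I$ and binary product $\otimes$. For a coalgebra $C$ and an object $E$ of $\mathcal L$, put
$$R(C)=\mathcal L(C,I),\qquad\widehat E(C)=\mathcal L(C,E).$$
The formula $r\cdot x=(r\otimes x)\circ\Delta$ makes $R(C)$ a commutative $\mathbb R$-algebra and $\widehat E(C)$ a module over it, naturally in $C$.

For $S\in\mathcal L$, let $\mathsf N(S)=I\oplus S$ be the coalgebra in which $I$ is grouplike and $S$ is primitive. Thus the counit is the first projection, and the comultiplication on $S$ is the sum of the unit isomorphisms $S\to S\otimes I$ and $S\to I\otimes S$. This construction is functorial in $S$. We regard $\mathsf N(S)$ as the first-order neighbourhood of the origin in $S$.

**6.2 Theorem.** *Let $\mathcal S\subseteq\mathcal L$ be small and linearly dense. Let $\mathcal C$ be a small full subcategory of coalgebras, closed under finite products. Suppose that, up to isomorphism,*

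1. *the underlying object of each $C\in\mathcal C$ belongs to $\mathcal S$;*
2. *$\mathsf N(S)$ belongs to $\mathcal C$ for each $S\in\mathcal S$.*

*Then the presheaf topos on $\mathcal C$, with the ring $R$, has reflexive duals. The functor $E\mapsto\widehat E$ is an equivalence from $\mathcal L$ to the category of reflexive $R$-modules, and*
$$L(\widehat E,\widehat{E'})\cong\widehat{E\multimap E'}.$$

*Proof.* We first prove full faithfulness. Let $\alpha:\widehat E\to\widehat{E'}$ be $R$-linear. The kernel of restriction $\widehat E(\mathsf N(S))\to\widehat E(I)$ is $\mathcal L(S,E)$. So $\alpha$ induces linear maps $\mathcal L(S,E)\to\mathcal L(S,E')$, natural in $S\in\mathcal S$. By density there is a unique $u:E\to E'$ such that
$$\alpha_{\mathsf N(S)}(0,x)=(0,ux)\qquad(x:S\to E). \tag{6.1}$$

We must show that $\alpha_C(x)=ux$ for every $C\in\mathcal C$ and $x:C\to E$. Consider
$$\theta=\varepsilon\oplus1:\ \mathsf N(I)\otimes C=C\oplus C\longrightarrow I\oplus C=\mathsf N(C).$$
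The counit laws for $C$ show that $\theta$ is a coalgebra morphism. It is the formal dual of the algebra map $(r,a)\mapsto r+a\epsilon$ from the square-zero extension $\mathbb R\oplus A$ to $A[\epsilon]/(\epsilon^2)$. By the hypotheses, $\theta$ lies in $\mathcal C$.

Let $\pi:\mathsf N(I)\otimes C\to C$ be the projection, and let $d=(0,\varepsilon)\in R(\mathsf N(I)\otimes C)$. Then
$$d\cdot\pi^*x=(0,x)=\theta^*(0,x),$$
and the same formulas hold for $E'$. By linearity, naturality and (6.1),
$$(0,\alpha_Cx)=d\cdot\pi^*\alpha_C(x)=\alpha(d\cdot\pi^*x)=\theta^*\alpha_{\mathsf N(C)}(0,x)=(0,ux).$$
This proves full faithfulness.

Next we identify the internal homs. Let $y$ be the Yoneda embedding of $\mathcal C$. Since
$$[yC,\widehat{E'}](C')=\mathcal L(C'\otimes C,E')\cong\mathcal L(C',C\multimap E'),$$
we have an isomorphism of modules, natural in $C$,
$$[yC,\widehat{E'}]\cong\widehat{C\multimap E'}. \tag{6.2}$$
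An element of $L(\widehat E,\widehat{E'})(C)$ is a linear morphism $\widehat E\to[yC,\widehat{E'}]$. Full faithfulness and (6.2) therefore give
$$L(\widehat E,\widehat{E'})(C)\cong\mathcal L(E,C\multimap E')\cong\mathcal L(C,E\multimap E').$$
Under this bijection, $\xi:C\to(E\multimap E')$ sends $x:C'\to E$ to $\mathrm{ev}\circ(\xi\otimes x)$. Thus the isomorphism $\widehat{E\multimap E'}\to L(\widehat E,\widehat{E'})$ is the transpose of the bilinear morphism
$$\widehat{E\multimap E'}\times\widehat E\to\widehat{E'},\qquad(\xi,x)\mapsto\mathrm{ev}\circ(\xi\otimes x)\circ\Delta.$$

Take $E'=I$. The resulting pairing identifies $\widehat{E^*}$ with the dual of $\widehat E$. Now replace $E$ by $E^*$ and use $E\cong E^{**}$. We obtain the same pairing with its variables exchanged, so it also identifies $\widehat E$ with the dual of $\widehat{E^*}$. Hence $\widehat E$ is reflexive.

Finally, $E\mapsto\widehat E$ preserves limits. Any presheaf $X$ is a small colimit of representables $yC_k$, so (6.2) gives
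$$[X,R]\cong\widehat{\lim\nolimits_kC_k^*}.$$
For any module $P$, the dual $P^*$ is the kernel of the linear morphism
$$[P,R]\to[R\times P\times P,R],\qquad f\mapsto\big((r,p,q)\mapsto f(rp+q)-rf(p)-f(q)\big).$$
By full faithfulness, this morphism comes from $\mathcal L$, so $P^*$ also belongs to the essential image. All function modules and dual modules are therefore reflexive. Every reflexive module is isomorphic to a dual, so it lies in the essential image. $\square$

## 7 A well-adapted model with reflexive duals

We return to the category $\mathcal L$ of 4.4, and assume (M) through 7.6. Since $H$ is strong symmetric monoidal, the diagonal of $M$ makes $HM$ a coalgebra. We obtain a functor from $\mathrm{Mf}$ to coalgebras that preserves finite products, and $R(HM)=C^\infty(M)$ as algebras. For a coalgebra morphism $p:C\to HM$ and $g\in C^\infty(M)$, write $p^*g=H\bar g\circ p\in R(C)$.

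**7.1 (The site).** Call a coalgebra $W$, equipped with a coalgebra morphism $I\to W$, **infinitesimal** if the kernel of $R(C\otimes W)\to R(C)$ consists of nilpotent elements for every coalgebra $C$. Finite tensor products of infinitesimal coalgebras are infinitesimal. There are two basic examples.

* Each $\mathsf N(S)$ is infinitesimal, since the kernel in question has square zero.
* For a Weil algebra $A$, let $W_A$ be the dual coalgebra of $A$, tensored with $I$. Then $R(C\otimes W_A)=R(C)\otimes A$, so $W_A$ is infinitesimal. Coalgebra morphisms $C\to W_A$ correspond to $\mathbb R$-algebra maps $A\to R(C)$.

By 5.3, we can choose a small linearly dense $\mathcal S\subseteq\mathcal L$ that contains every $HM$ and is closed under $\oplus$ and $\otimes$. Let $\mathcal C$ have as objects the pairs $(M,W)$, where $M$ is a manifold and $W$ is an infinitesimal coalgebra with underlying object in $\mathcal S$. Its morphisms are all coalgebra morphisms
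$$HM\otimes W\to HM'\otimes W'.$$
Up to equivalence, $\mathcal C$ is a full subcategory of coalgebras satisfying the hypotheses of 6.2. Define $iM=y(M,I)$.

To control the morphisms into manifolds, we use an operator form of Hadamard's lemma.

**7.2 Lemma.** *Let $g\in C^\infty(N)$ have $0$ as a regular value, and let $j:Z\to N$ be the inclusion of its zero set. For any coalgebra $C$, composition with $Hj$ identifies the coalgebra morphisms $C\to HZ$ with the coalgebra morphisms $p:C\to HN$ satisfying $p^*g=0$.*

*Proof.* A tubular neighbourhood and a cutoff function give a continuous extension operator $e^\sharp:C^\infty(Z)\to C^\infty(N)$. Each smooth function vanishing on $Z$ is uniquely divisible by $g$, so we may write
$$f-e^\sharp(f|_Z)=g\cdot q^\sharp f.$$
The operator $q^\sharp$ is continuous by the closed graph theorem. In $\mathcal O$ we thus have
$$ej=1_Z,\qquad je+q\,m_g=1_N.$$

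Suppose that $p^*g=0$. By (4.1), $H(m_g)\circ p=(p^*g)\cdot p=0$. Hence $p=Hj\circ He\circ p$. Both $Hj$ and $Hj\otimes Hj$ are split monomorphisms in $\mathcal L$, so this factorization is unique and $He\circ p$ is a coalgebra morphism. The converse follows from $g|_Z=0$. $\square$

**7.3 Lemma.** *Let $t$ be the coordinate function on $\mathbb R$. The map $p\mapsto p^*t$ is an isomorphism $i\mathbb R\to R$ of presheaves of $\mathbb R$-algebras on $\mathcal C$.*

*Proof.* The pullbacks of $t$ along addition and multiplication are $t\otimes1+1\otimes t$ and $t\otimes t$. Hence the map preserves sums and products, and it clearly preserves constants. Its kernel is zero by 7.2 with $g=t$, because $H\{0\}=I$ is the terminal coalgebra.

Let $C=HM\otimes W$. Every element of $R(C)$ is the sum of an element pulled back from $C^\infty(M)$ and a nilpotent element. An element $f$ of the first kind is the image of $C\to HM\xrightarrow{Hf}H\mathbb R$.

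Let $a\in R(C)$ be nilpotent. Define $\partial_k\in\mathcal O(1,\mathbb R)$ by $\partial_k^\sharp f=f^{(k)}(0)/k!$, and form the finite sum
$$p=\sum_{k\ge0}H\partial_k\circ a^k:\ C\to H\mathbb R. \tag{7.1}$$
The Leibniz rule says that $\Delta\circ\partial_k=\sum_{l+m=k}\partial_l\otimes\partial_m$. Therefore
$$(p\otimes p)\circ\Delta=\sum_{l,m}(H\partial_l\otimes H\partial_m)\circ a^{l+m}=\Delta\circ p.$$
Also $\varepsilon\circ p=a^0=\varepsilon$. So $p$ is a coalgebra morphism, and $p^*t=a$. $\square$

Since $i$ preserves finite products, 7.3 makes $R$ a presheaf of $C^\infty$-rings. On $R(HN)=C^\infty(N)$ this is the usual structure, because $(Hf)^*t=f$.

**7.4 Proposition.** *For every manifold $N$ and every $C\in\mathcal C$, the map $p\mapsto p^*$ is a bijection*
$$(iN)(C)\to\operatorname{Hom}_{C^\infty}(C^\infty(N),R(C)).$$
*Consequently $i$ is fully faithful and preserves transversal pullbacks.*

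*Proof.* The map is natural in $N$. It is bijective for $N=\mathbb R^n$ by 7.3. By 7.2, it is then bijective for the zero set $Z$ of any $g\in C^\infty(\mathbb R^n)$ having $0$ as a regular value, since $C^\infty(Z)=C^\infty(\mathbb R^n)/(g)$.

An open set $\{\chi\ne0\}\subseteq\mathbb R^n$ is diffeomorphic to such a zero set, namely that of $s\chi(x)-1$ in $\mathbb R^{n+1}$. Every manifold is a retract of such an open set, and a retract of a bijection is a bijection. The last assertion follows from 2.2. $\square$

**7.5 (The topology).** For each open cover $(U_k)$ of $M$, declare the family $(U_k,W)\to(M,W)$ to be covering. We check that these families form a coverage.

Write $U_k=\{\chi_k\ne0\}$. Then $U_k$ is the transversal pullback of $\mathbb R\setminus\{0\}\to\mathbb R$ along $\chi_k$. By 7.4 and its proof, a morphism $p:C\to HM$ in $\mathcal C$ factors through $HU_k$ if and only if $p^*\chi_k$ is invertible.

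Now take a morphism $(M',W')\to(M,W)$. By full faithfulness of $i$, the composite
$$(M',I)\to(M',W')\to(M,W)\to(M,I)$$
is a smooth map $p_0:M'\to M$. On $(p_0^{-1}U_k,W')$, the pullback of $\chi_k$ is invertible modulo nilpotents, and hence invertible. So the given morphism, restricted to $(p_0^{-1}U_k,W')$, factors through $(U_k,W)$, as required.

Let $\mathcal E$ be the Grothendieck topos of sheaves for this coverage.

**7.6 Theorem.** *Assume (M). Then $\mathcal E$ has all the properties stated in Theorem A, and its category of $\mathbb D$-algebras is equivalent to $\operatorname{Chu}(\mathcal K)$.*

*Proof.* Each $\widehat E$ is a sheaf by 4.4, because
$$\widehat E(U,W)=\mathcal L(HU,W\multimap E).$$
In particular $R$ is a sheaf. By 7.4, so is each $iN$. By 7.1, so is the presheaf $\operatorname{Spec}A=y(1,W_A)$ for each Weil algebra $A$. Recall that limits and exponentials of sheaves are computed as in presheaves.

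*Well-adaptedness.* The functor $i$ preserves the terminal object. By 7.4 it is fully faithful and preserves transversal pullbacks. It sends open covers to jointly epimorphic families by the choice of coverage. The Kock–Lawvere axiom is the canonical isomorphism
$$R(C)\otimes A\cong R(C\otimes W_A)=[\operatorname{Spec}A,R](C).$$

*Primitives.* We have $[R,R](C)=\mathcal L(C\otimes H\mathbb R,I)$. By (7.1), the inclusion $R_1\to R$ is represented by $(H\partial_0,H\partial_1):I\oplus I\to H\mathbb R$. Addition $R\times R_1\to R$ is therefore represented by
$$(1,H\mathsf d):H\mathbb R\oplus H\mathbb R\to H\mathbb R,\qquad\text{where }\mathsf d^\sharp f=f'.$$
Hence $g\mapsto(g(0),g')$ is precomposition with $1_C\otimes(H\partial_0,H\mathsf d)$. By the fundamental theorem of calculus, $\partial_0$ and $\mathsf d$ exhibit $\mathbb R$ as a biproduct of $1$ and $\mathbb R$ in $\mathcal O$. Linear functors preserve biproducts, so $(H\partial_0,H\mathsf d)$ is invertible.

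*Properties 1–3.* By 6.2, $\mathcal E$ has reflexive duals, and its reflexive modules form a category equivalent to $\mathcal L$, compatibly with internal homs. Now apply 3.2 and 3.3.

*Property 4.* By 6.2 and (6.2), the linear morphisms $[iN,R]\to[iM,R]$ form the space
$$\mathcal L((HN)^*,(HM)^*)\cong\mathcal L(HM,HN)\cong\mathcal O(M,N).$$
The morphism corresponding to $P$ acts on points as the operator $P^\sharp$. $\square$

**7.7 Proof of Theorem A.** If there is no measurable cardinal, apply 7.6. Otherwise let $\lambda$ be the least one. Since $\lambda$ is inaccessible, $V_\lambda$ is a model of ZFC, and it has no measurable cardinal. It contains the actual categories $\mathrm{Mf}$ and $\mathcal O$, every open cover regarded as a set of open subsets, and a copy of every Weil algebra.

Apply 7.6 within $V_\lambda$. The result is a small elementary topos with a natural numbers object. The properties in Theorem A concern only its objects and morphisms and the data just listed, so they hold in the ambient universe as well. $\square$

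## 8 Obstructions to commutativity

Throughout this section, $\mathcal V$ is a bounded cartesian closed category with equalizers, and $R$ is a commutative ring in $\mathcal V$ with $0\ne1$. Fix a small dense full subcategory $\mathcal G$ containing $1$. For ordinals $\alpha,\beta$, let $\sigma(\alpha,\beta)$ be $1$ if $\alpha<\beta$ and $0$ otherwise.

Let $\kappa$ be an infinite cardinal. An **ideal point** of an object $X$ consists of a subset $A\subseteq\kappa$, points $(p_\alpha)_{\alpha\in A}$ of $X$, and a proper filter on $A$, subject to two conditions.

1. The filter contains $\{\alpha\in A\mid\alpha>\gamma\}$ for each $\gamma<\kappa$.
2. For all $W\in\mathcal G$ and $f:W\times X\to R$, the function $\alpha\mapsto f(-,p_\alpha)\in\mathcal V(W,R)$ is constant on some member of the filter.

**8.1 Lemma.** *Suppose that $X$ and $Y$ have ideal points $(p_\alpha)$ and $(q_\beta)$, for the same $\kappa$. If some $h:X\times Y\to R$ satisfies $h(p_\alpha,q_\beta)=\sigma(\alpha,\beta)$ for all $\alpha,\beta$, then $\mathbb D$ is not commutative.*

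*Proof.* Taking the constant value in condition 2 defines a $\mathcal V(W,R)$-linear map
$$\mathcal V(W,[X,R])\to\mathcal V(W,R),$$
natural in $W\in\mathcal G$. By density it comes from a linear morphism $\mu:[X,R]\to R$. Define $\nu:[Y,R]\to R$ in the same way. Condition 1 gives $\nu(h(p_\alpha,-))=1$ for every $\alpha$, and $\mu(h(-,q_\beta))=0$ for every $\beta$. The two sides of (1.2) are therefore $1$ and $0$. $\square$

**8.2 Proof of Theorem B.** Theorem 7.6 gives $3\Rightarrow1$, and $1\Rightarrow2$ is immediate.

Suppose that (M) fails, and let $(\mathcal V,R)$ be as above. Choose a measurable cardinal $\kappa$ greater than every $|\mathcal V(W,R)|$ with $W\in\mathcal G$. Choose a nonprincipal $\kappa$-complete ultrafilter on $\kappa$. It contains every final segment, and every function $\kappa\to\mathcal V(W,R)$ is constant on one of its members.

The injections of $X=\coprod_\kappa1$ thus form an ideal point. Since $X\times X\cong\coprod_{\kappa\times\kappa}1$, the function $\sigma$ defines a morphism $X\times X\to R$. By 8.1, $\mathbb D$ is not commutative. This proves $2\Rightarrow3$. $\square$

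For Theorem C, stationary sets take the place of the ultrafilter.

**8.3 Definition.** Let $R^{\mathbb N}$ be the countable power of $R$, with coordinates $x_0,x_1,\dots$. For $n\in\overline{\mathbb N}=\mathbb N\cup\{\infty\}$, let $g_n$ be the point with $x_k(g_n)=0$ for $k<n$ and $x_k(g_n)=1$ for $k\ge n$. Thus $g_\infty=0$. We say that $R$ satisfies the **continuity principle** if, for every object $W$ and every $f:W\times R^{\mathbb N}\to R$,
$$f(-,g_n)=0\ \text{ for all }n\in\mathbb N\quad\Longrightarrow\quad f(-,g_\infty)=0.$$
It suffices to check this for $W$ in a generating class.

**8.4 Proof of Theorem C.** Choose a regular uncountable $\kappa$ greater than every $|\mathcal V(W,R)|$ with $W\in\mathcal G$. Choose disjoint stationary sets $A,B\subseteq\kappa$ consisting of ordinals of cofinality $\omega$. A *ladder* in $A$ is a strictly increasing sequence $s=(s_n)_{n\in\mathbb N}$ in $A$ whose supremum $s_\infty$ lies in $A$.

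Define an object $X_A$ by the following colimit. Take a point $p_\alpha$ for each $\alpha\in A$, and a copy $P_s$ of $R^{\mathbb N}$ for each ladder $s$. Identify the point $g_n$ of $P_s$ with $p_{s_n}$, for all $n\in\overline{\mathbb N}$. Define $X_B$, with points $q_\beta$, in the same way.

We claim that $(p_\alpha)$, with the filter generated by the final segments, is an ideal point. Given $f:W\times X_A\to R$ with $W\in\mathcal G$, put
$$A_c=\{\alpha\in A\mid f(-,p_\alpha)=c\}\qquad(c\in\mathcal V(W,R)).$$
If $\alpha\in A$ is a limit point of $A_c$, then it is the supremum of a ladder $s$ with terms in $A_c$. The continuity principle, applied to $f-c$ on $W\times P_s$, gives $\alpha\in A_c$.

Any two unbounded sets $A_c$ have a common limit point in the stationary set $A$. Hence at most one $A_c$ is unbounded. There are fewer than $\kappa$ of the others, so their union is bounded. This proves the claim, and the same argument applies to $X_B$.

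It remains to construct $h$. Give $\overline{\mathbb N}$ its usual compact topology, and let $\Lambda$ be the group of locally constant functions $\overline{\mathbb N}\to\mathbb Z$. For $\phi\in\Lambda$, the finite sum
$$e(\phi)=\phi(\infty)+\sum_k\big(\phi(k)-\phi(k+1)\big)x_k$$
is a morphism $R^{\mathbb N}\to R$. It is additive in $\phi$, and $e(\phi)(g_n)=\phi(n)$ for all $n\in\overline{\mathbb N}$.

Let $s$ and $s'$ be ladders in $A$ and $B$. They define continuous maps $\overline{\mathbb N}\to\kappa$ for the order topology, with disjoint images. Since $\sigma$ is locally constant off the diagonal, $(m,n)\mapsto\sigma(s_m,s'_n)$ is locally constant on $\overline{\mathbb N}\times\overline{\mathbb N}$. By compactness it is an element of $\Lambda\otimes\Lambda$. Applying $e\otimes e$ and multiplying gives a morphism
$$h_{s,s'}:P_s\times P_{s'}\to R.$$
On the remaining pieces, use
$$e\big(\sigma(\alpha,s'_\bullet)\big)\ \text{ on }\{p_\alpha\}\times P_{s'},\qquad e\big(\sigma(s_\bullet,\beta)\big)\ \text{ on }P_s\times\{q_\beta\},$$
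and $\sigma(\alpha,\beta)$ at $(p_\alpha,q_\beta)$. The two displayed arguments of $e$ are locally constant for the same reason as before.

The equation $e(\phi)(g_n)=\phi(n)$ shows that these morphisms respect all the identifications. Products preserve colimits in each variable, so they glue to a morphism $h:X_A\times X_B\to R$. Now apply 8.1. $\square$

**8.5 Example (The usual smooth categories).** The categories of Frölicher spaces and diffeological spaces, the Cahiers topos and the Dubuc topos are bounded; see [LW3, 2.4, 2.5] and [MR] for their definitions. We verify the continuity principle in each.

Put $t_n=1/(n+1)$. Choose smooth functions $c_k$ equal to $0$ on $(-\infty,t_{k+1}]$ and to $1$ on $[t_k,\infty)$. They define $c:R\to R^{\mathbb N}$ with $c(t_n)=g_n$ and $c(0)=g_\infty$. Suppose that $f(-,g_n)=0$ for all finite $n$.

For Frölicher and diffeological spaces we may take $W=1$, and use the continuity of $f\circ c$. In the Cahiers topos we may take $W=M\times\operatorname{Spec}A$. Then $f\circ(1\times c)$ is a smooth function $M\times\mathbb R\to A$, and continuity applies again.

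In the Dubuc topos we may take $W$ to be represented by $C^\infty(\mathbb R^m)/\mathfrak a$, where membership in $\mathfrak a$ is determined by germs. The morphism $(w,t)\mapsto f(w,c(t))-f(w,g_\infty)$ is represented by some $u\in C^\infty(\mathbb R^{m+1})$. Fix $z\in\mathbb R^m$. The ring of germs at $(z,0)$, modulo the ideal generated by $\mathfrak a$, belongs to the site. Every $c_k$ vanishes in this ring, and hence so does $u$. Near $(z,0)$, therefore, $u$ is a finite combination of elements of $\mathfrak a$ with smooth coefficients.

Setting $t=t_n$ for large $n$, we find that the germ of $u(-,t_n)$ at $z$ belongs to the germ of $\mathfrak a$. But $u(-,t_n)$ represents $-f(-,g_\infty)$. Since $z$ was arbitrary, $f(-,g_\infty)=0$.

**8.6 Corollary.** *The monad $\mathbb D$ is not commutative on Frölicher spaces, on diffeological spaces, on the Cahiers topos, or on the Dubuc topos. By Theorem A, the axioms for a well-adapted model therefore imply neither the Fubini theorem nor its failure.* $\square$

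**8.7 Remark.** For Frölicher and diffeological spaces there is also a small counterexample, which comes from Arens's work on bilinear maps [Ar]. On $X=\ell^1$, let $\mu(f)$ be the limit of $df(0)(e_n)$ along a nonprincipal ultrafilter, and let $h(x,y)=\sum_{m<n}x_my_n$. With $\nu=\mu$, the two sides of (1.2) are $1$ and $0$.

Theorem C shows that no bounded category satisfying the continuity principle can remove all counterexamples. In the topos $\mathcal E$ the principle fails, and one can see discontinuous functionals at the new infinitesimal stages. Let $P=\prod_{\mathbb N}I$ in $\mathcal L$, so that $\widehat P=R^{\mathbb N}$, and let $T$ be the one-point torus. Then
$$\mathcal L(G(\mathbb R_T),P^*)=\operatorname{Hom}(\mathbb R^{\mathbb N},\mathbb R)$$
is the full algebraic dual. Every linear form on $\mathbb R^{\mathbb N}$, continuous or not, thus defines a functional on $R^{\mathbb N}$ at the stage $\mathsf N(G(\mathbb R_T))$.
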